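# Atomic decomposition of the optimal domain of commutators, and exact conditions for boundedness into $h^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dafni and Lau proved that commutators $[b,T]$ of bmo functions with inhomogeneous singular integrals map certain atoms into $L^1$ and, under cancellation conditions, into $h^1$. We give an atomic decomposition of the largest subspace of $h^1$ on which the $L^1$ bound holds. The same proof answers Ky's question about his space $H^1_b$. We then replace the cancellation conditions by necessary and sufficient ones. We also show that the atoms of Pérez and of Dafni and Lau generate, in general, strictly smaller spaces.

## 1. Introduction

### 1.1 Setting

Functions are complex valued on $\mathbb R^n$, $n\ge1$. For a cube $Q$ with centre $x_Q$ and side $\ell(Q)$, put
$$\phi_Q=\frac{\chi_Q}{|Q|},\quad g_Q=\int g\phi_Q,\quad \omega_Q(g)=\Big(\int|g-g_Q|^2\phi_Q\Big)^{1/2},\quad L(Q)=1+\log_+\frac1{\ell(Q)}.$$
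We treat two settings together.

* **Local:** $X=h^1$ and $b\in\mathrm{bmo}$. A cube is *small* if $\ell(Q)<1$, and *large* otherwise.
* **Global:** $X=H^1$ and $b\in\mathrm{BMO}$. Every cube is small.

We abbreviate $\omega_Q=\omega_Q(b)$. The space $\mathrm{lmo}$ consists of the $g\in\mathrm{bmo}$ with $\sup_QL(Q)\omega_Q(g)<\infty$.

An *atom on $Q$* is a function $a$ supported in $Q$ with $\|a\|_2\le|Q|^{-1/2}$, and with $\int a=0$ if $Q$ is small. Its *charge* is
$$m(a)=\int(b-b_Q)a .$$
Thus $|m(a)|\le\omega_Q$, and $m(a)=\int ab$ if $Q$ is small.

Dafni and Lau [DL] introduced two spaces of $\ell^1$-sums of atoms. For $h^1_{\mathrm{Perez},b}$, atoms on small cubes must satisfy $m(a)=0$. For $h^1_{\mathrm{atom},b}$ they must satisfy $|m(a)|\le1/L(Q)$. (They use balls, and in the second space they also allow $|\int a|\lesssim L(Q)^{-2}$. By [DL, Proposition 4.1] this gives the same space.)

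Let $\mathcal Mf(x)=\sup_\varphi|\langle f,\varphi\rangle|$ be the grand maximal function, with $\|f\|_X=\|\mathcal Mf\|_1$. The test functions are those of [DL] and [K1].

* Locally, $\varphi\in C^1$ is supported in $B=B(x,t)$ with $t<1$, and $|\varphi|,\ t|\nabla\varphi|\le|B|^{-1}$.
* Globally, $\varphi=t^{-n}\psi((y-\cdot)/t)$, where $|y-x|<t$, $\psi\in\mathcal S$ and $|\psi|+|\nabla\psi|\le(1+|\cdot|^2)^{-n-1}$.

Since $b\varphi\in X^*$ (see [BIJZ]), we can define, following Ky,
$$\mathcal M_bf(x)=\sup_\varphi|\langle f,(b(x)-b)\varphi\rangle|,\qquad \|f\|_{X_b}=\|f\|_X+\|\mathcal M_bf\|_1 .$$
The resulting subspace $X_b$ of $X$ is written $h^1_b$ or $H^1_b$.

An *inhomogeneous operator* is an $L^2$-bounded operator $T$ whose off-diagonal kernel satisfies, for some $\delta\in(0,1]$,
$$|K(x,y)|\lesssim\min\{|x-y|^{-n},|x-y|^{-n-\delta}\},$$
$$|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\lesssim\frac{|y-z|^\delta}{|x-y|^{n+\delta}}\qquad(2|y-z|\le|x-y|).$$
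Statements involving $T$ refer to the local setting. For $g\in\mathrm{bmo}$, define $T^*g$ by $\int u\,T^*g=\int g\,Tu$ for compactly supported $u\in L^p$, $p>1$. Then $T^*g\in L^q_{\rm loc}$ for all $q<\infty$. Put
$$\tau=T^*1,\qquad \Gamma_Q=T^*(b-b_Q),\qquad \Theta=T^*b-b\tau .$$

### 1.2 Previous results

Pérez [P] proved the $L^1$ bound for commutators on bounded atoms with $\int a=\int ab=0$. Ky [K1] showed that $H^1_b$ is the largest subspace of $H^1$ that all Calderón–Zygmund commutators map into $L^1$, and asked whether it has an atomic characterization. His analogue for Schrödinger operators [K2] covers $h^1$ for $n\ge3$ and rapidly decaying kernels.

Dafni and Lau proved that $\|[b,T]a\|_1\lesssim1$ for the atoms of $h^1_{\mathrm{atom},b}$ [DL, Theorem 5.1]. They also proved $\|[b,T]a\|_{h^1}\lesssim1$ [DL, Theorem 5.3] under the hypotheses
$$\tau\in\mathrm{lmo},\qquad \omega_Q(\Gamma_Q)\lesssim1/L(Q)\quad(Q\text{ small}).\tag{1.1}$$
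(The arXiv version prints the logarithm in place of its reciprocal; the proof needs the reciprocal.) Unless $b\in\mathrm{lmo}$, their results concern only finite sums of atoms. They asked whether their atoms can be decomposed into Pérez atoms, and noted that the corresponding question for $H^1_b$ was left open in [K1].

For boundedness on all of $h^1$, Hung and Ky [HK] treated pseudodifferential operators. The strongest result I know is due to Bui, Duong and Ky [BDK], who work in a much more general framework. In our setting it says that $[b,T]$ is bounded on $h^1$ if $b,\tau\in\mathrm{lmo}$. They also show that $b\in\mathrm{lmo}$ is necessary when $T$ ranges over a family characterizing $h^1$. This does not give a criterion for an individual pair $(b,T)$.

### 1.3 New results

For a cube $R$ let
$$\|u\|_R=\sup\Big\{\int_R|u|g:\ g\ge0,\ (e^g)_R\le e\Big\}.$$
This is the Orlicz norm of $L\log L(R)$, normalized so that $\|\phi_R\|_R=1$.

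**Definition.** A *cluster on $R$* is a finite sum $A=\sum_i\lambda_ia_i$, where $\lambda_i\ge0$ and $a_i$ is an atom on $Q_i\subset R$, such that
$$\sum_i\lambda_i\le1,\qquad\Big\|\sum_i\lambda_i\,\omega_{Q_i}\phi_{Q_i}\Big\|_R\le1,\qquad\int Ab=0\ \text{ if $R$ is small}.$$

A cluster is an $L^2$ function with the support and the two cancellation conditions of a Pérez atom. Only the size condition differs.

**Theorem A.** In both settings, $f\in X_b$ if and only if $f=\sum_j\mu_jA_j$ in $L^1$ with clusters $A_j$ and $\sum|\mu_j|<\infty$. Such a series converges in $X_b$, and $\|f\|_{X_b}\approx\inf\sum|\mu_j|$.

Proposition 3 shows that $h^1_b$ contains $h^1_{\mathrm{atom},b}$ and is the optimal domain for the $L^1$ bound. That proposition adapts Ky's results; the new content is the decomposition. The decomposition yields the exact form of [DL, Theorem 5.3] on the optimal domain.

**Theorem B.** Let $b\in\mathrm{bmo}$, and let $T$ be inhomogeneous with $\tau\in\mathrm{lmo}$. Then $[b,T]:h^1_b\to h^1$ is bounded if and only if there is a constant $C_0$ with the following property. For every small cube $R$ there is $\beta_R\in\mathbb C$ with $|\beta_R|\le C_0$ such that, for all $s\ge1$,
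$$\Big|\bigcup\big\{Q\subset R:\ L(R)\,\omega_Q(\Gamma_Q-\beta_Rb)>C_0(1+s\,\omega_Q)\big\}\Big|\le e^{-s}|R|.\tag{1.2}$$

Under (1.1), the union is empty for $\beta_R=0$ and large $C_0$. So the hypotheses of Dafni and Lau give boundedness on all of $h^1_b$. They are not necessary: $T$ and $T+I$ have the same commutator, but cannot both satisfy (1.1) if $b\notin\mathrm{lmo}$.

The assumption $\tau\in\mathrm{lmo}$ says exactly that $T$ is bounded on $h^1$ [DLPV]. We keep it in Theorem B, but on the space of Dafni and Lau we can remove it.

**Theorem C.** Let $b\in\mathrm{bmo}$ and let $T$ be any inhomogeneous operator. Then $[b,T]:h^1_{\mathrm{atom},b}\to h^1$ is bounded if and only if
$$\sup_{Q\text{ small}}\ \sum_{k\ge0,\ 2^k\ell(Q)<1}\ \inf_{\beta\in\mathbb C}\Big\{\omega_Q(\Theta+\beta b)+\frac{|\beta-\tau_{2^kQ}|}{L(Q)}\Big\}<\infty.\tag{1.3}$$
If $b\in\mathrm{lmo}$, then $[b,T]$ is bounded on $h^1$ if and only if $\sup_Q\sum_k\omega_Q(\Theta+\tau_{2^kQ}\,b)<\infty$, with the same ranges of $Q$ and $k$.

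**Corollary.** Let $b\in\mathrm{bmo}$. Then $[b,T]$ is bounded on $h^1$ for every inhomogeneous $T$ if and only if $\sup_QL(Q)^2\omega_Q(b)<\infty$.

Finally, no size condition on $|A|$ alone can replace the one in Theorem A. Call a set $\mathcal A\subset X_b$ *solid* if the conditions $a\in\mathcal A$, $|a'|\le|a|$ and $\int a'=\int a'b=0$ imply $a'\in\mathcal A$.

**Theorem D.** There is a bounded, compactly supported $b$ with the following properties.

1. In each setting, some $f\in X_b$ is not an $\ell^1$-sum of elements of any bounded solid subset of $X_b$. In particular, Pérez's atomic space is a proper subspace of $H^1_b$.
2. $h^1_{\mathrm{Perez},b}\subsetneq h^1_{\mathrm{atom},b}\subsetneq h^1_b$.

Implicit constants may depend on $n$, $T$ and the norm of $b$. We use freely the classical atomic decompositions, duality, the John–Nirenberg inequality and Calderón–Zygmund theory [G, S].

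## 2. Preliminaries

Jensen's inequality shows that
$$\int_R|u|g\lesssim_{c,C}\|u\|_R\quad\text{if } g\ge0\text{ and }(e^{cg})_R\le C.\tag{2.1}$$
For $u\in L^{3/2}$ supported in $Q$ we have
$$\Big\|u-\phi_Q\int u\Big\|_{H^1}\lesssim\|u\|_Q\lesssim|Q|^{1/3}\|u\|_{3/2}.\tag{2.2}$$
Indeed, the pairing with $g\in\mathrm{BMO}$ is $\int u(g-g_Q)$, so the first inequality follows from (2.1) and John–Nirenberg. The second follows from Hölder's inequality.

The truncated logarithms
$$g_{z,r,\rho}(x)=\min\{\log(\rho/r),\ \log_+(\rho/|x-z|)\},\qquad0<r<\rho\le1,$$
are uniformly bounded in bmo. Telescoping the differences $\phi_Q-\phi_{2Q}$, and pairing with these logarithms, give respectively
$$\|\phi_Q\|_{h^1}\lesssim L(Q),\qquad L(Q)\Big|\int u\Big|\lesssim\|u\|_{h^1}\quad(\operatorname{supp}u\subset Q).\tag{2.3}$$

Given $Q$, let $U_0=Q$, $U_k=2^kQ\setminus2^{k-1}Q$, and
$$[u]_k=|2^kQ|^{1/3}\|u\|_{L^{3/2}(U_k)}.$$
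We say that $u$ is *concentrated on $Q$* if $[u]_k\lesssim(k+1)2^{-k\delta}$ for all $k\ge0$. (Take $\delta=1$ if no operator is present.) Apply (2.2) to each $u\chi_{U_k}$ and use $\|\phi_{2^kQ}-\phi_Q\|_{H^1}\lesssim k$. For concentrated $u$ this gives
$$\|u\|_1+\Big\|u-\phi_Q\int u\Big\|_{H^1}\lesssim1.\tag{2.4}$$

**Lemma 1.** If $a$ is an atom on $Q$, the following functions are concentrated on $Q$:
$$(b-b_Q)a,\quad(b-b_Q)\mathcal Ma,\quad Ta,\quad(b-b_Q)Ta,\quad T\big((b-b_Q)a\big)-m(a)K(\cdot,x_Q)\chi_{Q^c}.$$

*Proof.* John–Nirenberg gives $\|b-b_Q\|_{L^6(2^kQ)}\lesssim(k+1)|2^kQ|^{1/6}$. For $k\le1$, use Hölder's inequality and the boundedness of the operators on $L^2$ and $L^{3/2}$.

For $k\ge2$ we have $\mathcal Ma+|Ta|\lesssim2^{-k\delta}|2^kQ|^{-1}$ on $U_k$. If $Q$ is small, this follows from $\int a=0$ and smoothness. If $Q$ is large, it follows from the decay of $K$ and from $\mathcal Ma=0$ off $3Q$. The last function in the list obeys the same pointwise bound, by the smoothness of $K$. ∎

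To a series $f=\sum\lambda_ia_i$ of atoms on cubes $Q_i$, with $\Lambda=\sum|\lambda_i|<\infty$, attach the $L^1$ functions
$$G=\sum_i\lambda_i(b-b_{Q_i})a_i,\qquad F=\sum_i\lambda_i\,m(a_i)\,\phi_{Q_i}.$$
The next two propositions are atomic versions of results in [K1, K2].

**Proposition 2.** The space $X_b$ is complete. For every such series, with infinite values allowed,
$$\Lambda+\|f\|_{X_b}\approx\Lambda+\|G\|_X\approx\Lambda+\|F\|_X.$$

*Proof.* The pairings defining $\mathcal M_b$ are continuous on $X$. Hence $\mathcal M_b(\sum f_j)\le\sum\mathcal M_bf_j$ for series converging in $X$, which gives completeness. For the same reason,
$$\langle f,(b(x)-b)\varphi\rangle=\sum_i\lambda_i(b(x)-b_{Q_i})\langle a_i,\varphi\rangle-\langle G,\varphi\rangle .$$
So $\mathcal M_bf$ and $\mathcal MG$ differ by at most $\sum|\lambda_i||b-b_{Q_i}|\mathcal Ma_i$. This has $L^1$ norm $\lesssim\Lambda$ by Lemma 1. Finally, $\|G-F\|_{H^1}\lesssim\Lambda$ by (2.4). ∎

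We now define $[b,T]$ on $h^1$. Let $b^j=b\min(1,j/|b|)$. Since $T$ is of weak type $(1,1)$, $[b^j,T]f$ is defined for $f\in L^1$ and can be computed term by term on an atomic series. The $b^j$ are bounded in bmo, $|b^j|\le|b|$, and $b^j\to b$. By Lemma 1 and dominated convergence, the limit
$$[b,T]f:=\lim_{j\to\infty}[b^j,T]f=\sum_i\lambda_i(b-b_{Q_i})Ta_i-TG\tag{2.5}$$
exists in $L^{1,\infty}$. It does not depend on the decomposition. It is a bounded linear map $h^1\to L^{1,\infty}$ that agrees with the usual commutator on finite sums of atoms. Thus $[b,T]$ may be applied term by term to any series converging in $h^1$.

**Proposition 3.** The inclusion $h^1_{\mathrm{atom},b}\subset h^1_b$ is continuous, and $[b,T]:h^1_b\to L^1$ is bounded for every inhomogeneous $T$. Conversely, if $f\in h^1$ and $[b,T]f\in L^1$ for every such $T$, then $f\in h^1_b$.

*Proof.* The inclusion follows from Proposition 2 and (2.3). By Lemma 1, $T$ maps $h^1$ to $L^1$, and the series in (2.5) has $L^1$ norm $\lesssim\Lambda$. Together with Proposition 2, this proves the bound.

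For the converse, use Goldberg's local Riesz transforms $r_j$, which are inhomogeneous operators. By (2.5), $r_jG\in L^1$, where $r_j$ denotes the weak-type extension. We check that this equals the distributional transform.

Let $g_t$ be the good part of the Calderón–Zygmund decomposition of $G$ at height $t$. Let $\Omega$ be the union of the selected cubes and $\Omega^*$ the union of their usual dilates. Put $\epsilon_t=\int_\Omega|G|$, so that $t|\Omega|\le\epsilon_t\to0$ as $t\to\infty$. Then
$$\|r_j(G-g_t)\|_1\lesssim\epsilon_t+\int_{\Omega^*}|r_jG|+|\Omega|^{1/2}(t\|G\|_1)^{1/2}\to0 .$$
Also $g_t\to G$ in $L^1$, so the two transforms agree. By Goldberg's theorem [G], an $L^1$ function whose local Riesz transforms lie in $L^1$ belongs to $h^1$. So $G\in h^1$, and Proposition 2 applies. ∎

## 3. A sign-preserving decomposition

The following lemma is the main step. It splits a system of signed masses into groups of total mass zero without creating any new mass. Its form was suggested, through duality, by Wolff's extension theorem for BMO and Neugebauer's insertion theorem [N]; neither is used. Step 1 is a form of Davis's theorem [D]; see also [GJ, T].

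**Lemma 4.** Let $(Q_i)$ be a countable family of cubes, with repetitions allowed. Let $m_i\in\mathbb R\setminus\{0\}$ and $F=\sum m_i\phi_{Q_i}$, and assume
$$E:=\|F\|_{H^1}+\sum_i|m_i|<\infty .$$
Then there are countably many cubes $R_\gamma$ and numbers $t_{\gamma,i}\ge0$ such that:

* (a) $\sum_\gamma t_{\gamma,i}=1$ for every $i$;
* (b) for every $\gamma$, only finitely many $t_{\gamma,i}$ are nonzero, the corresponding $Q_i$ lie in $R_\gamma$, and $\sum_it_{\gamma,i}m_i=0$;
* (c) $\displaystyle\sum_\gamma\Big\|\sum_it_{\gamma,i}|m_i|\phi_{Q_i}\Big\|_{R_\gamma}\le C_nE$.

*Proof.* **Step 1: a good dyadic grid.** For a dyadic grid $\mathcal D$, put $u^*=\sup_{P\in\mathcal D}|u_P|\chi_P$. Let $c(Q)$ count the generations of side $2^k\ge\ell(Q)$ in which no cube contains $Q$. If $\alpha$ is supported in $Q$, $\int\alpha=0$ and $|\alpha|\le|Q|^{-1}$, then
$$\|\alpha^*\|_1\le3^n+c(Q).$$
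Indeed, cubes smaller than $Q$ contribute at most $|Q|^{-1}\chi_{3Q}$. Each generation counted by $c(Q)$ contributes at most $1$ in $L^1$, and the other generations contribute nothing.

Choose $\mathcal D$ at random by translating the standard cubes of side $2^k$ by $\sum_{j<k}2^j\xi_j$, with $\xi_j$ independent and uniform in $\{0,1\}^n$. Then
$$\mathbb E\,c(Q)\le\sum_{2^k\ge\ell(Q)}n\ell(Q)2^{-k}\le2n .$$
Write $F=\sum\mu_j\alpha_j$, with $\alpha_j$ as above on cubes $V_j$ and $\sum|\mu_j|\lesssim E$. Fix a grid for which $\sum|\mu_j|c(V_j)+\sum|m_i|c(Q_i)\lesssim E$.

Choose $P_i\in\mathcal D$ with $P_i\subset Q_i$ and $\ell(P_i)>\ell(Q_i)/4$. Each $\phi_{P_i}-\phi_{Q_i}$ is a bounded multiple of a function $\alpha$ on $Q_i$. Hence $\widetilde F=\sum m_i\phi_{P_i}$ satisfies $\|\widetilde F^*\|_1\lesssim E$.

For $P\in\mathcal D$ define
$$\nu(P)=\sum_{P_i\subseteq P}m_i,\qquad w(P)=\frac{|\nu(P)|}{|P|}+\sum_{P_i\supseteq P}\frac{|m_i|}{|P_i|},\qquad W=\sup_{P\in\mathcal D}w(P)\chi_P .$$
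Put $Z=\sum|m_i|\phi_{P_i}$. Since $\widetilde F_P=\nu(P)/|P|+\sum_{P_i\supsetneq P}m_i/|P_i|$, we have
$$Z\le W\le\widetilde F^*+2Z,\qquad\text{and so}\qquad\|W\|_1\lesssim E .$$

**Step 2: cancelling masses as early as possible.** We construct weights $\theta_P(i)\in[0,1]$, defined when $P_i\subseteq P$ and nonincreasing as $P$ grows, such that
$$\sum_{P_i\subseteq P}\theta_P(i)m_i=\nu(P),\qquad\sum_{P_i\subseteq P}\theta_P(i)|m_i|=|\nu(P)|.\tag{3.1}$$

For finitely many indices, work upwards from the smallest cube. At $P$, start with the weights supplied by the children of $P$, and with weight $1$ if $P_i=P$. The weighted sum of the masses is then $\nu(P)$. Set to zero the weights of all $i$ with $m_i\nu(P)\le0$. The remaining weighted masses have the sign of $\nu(P)$ and total modulus at least $|\nu(P)|$. Multiplying their weights by a common factor in $[0,1]$ gives (3.1).

For infinitely many indices, apply this to the first $J$ of them and let $J\to\infty$ along a diagonal subsequence. There are only countably many pairs $(P,i)$, and (3.1) passes to the limit by dominated convergence.

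**Step 3: the groups.** For $k\in\mathbb Z$, let $\mathcal S_k$ be the maximal cubes among the parents of cubes $P$ with $w(P)>2^k$. These exist because $|\{W>2^k\}|<\infty$. Let $\Omega_k$ be their union. Every cube of $\mathcal S_{k+1}$ lies in a cube of $\mathcal S_k$. Moreover,
$$w(S)\le2^k\quad(S\in\mathcal S_k),\qquad\{W>2^k\}\subset\Omega_k,\qquad\sum_k2^k|\Omega_k|\lesssim E.\tag{3.2}$$
The first assertion holds by maximality, and the last because $|\Omega_k|\le2^n|\{W>2^k\}|$.

Put $\theta_k(i)=\theta_S(i)$ if $P_i\subseteq S\in\mathcal S_k$, and $\theta_k(i)=1$ if there is no such $S$. This is nondecreasing in $k$ and equals $1$ for large $k$. Such an $S$ exists whenever $2^k<w(P_i)$, and then
$$\theta_k(i)|m_i|\le|\nu(S)|\le2^k|\Omega_k| .$$
So $\theta_k(i)\to0$ as $k\to-\infty$.

For $\gamma=(k,S)$ with $S\in\mathcal S_k$, put $R_\gamma=7S$ and
$$t_{\gamma,i}=\begin{cases}\theta_{k+1}(i)-\theta_k(i)&\text{if }P_i\subseteq S,\\0&\text{otherwise.}\end{cases}$$
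If $P_i$ lies in no cube of $\mathcal S_k$, then $\theta_{k+1}(i)=\theta_k(i)=1$. So (a) follows by telescoping. If $P_i\subseteq S$, then $Q_i\subset7S$.

Apply (3.1) to $S$ and to the cubes of $\mathcal S_{k+1}$ inside $S$. This shows that both $\sum_{P_i\subseteq S}\theta_k(i)m_i$ and $\sum_{P_i\subseteq S}\theta_{k+1}(i)m_i$ equal $\nu(S)$. Thus (b) holds, except for finiteness.

**Step 4: the $L\log L$ estimate.** Let
$$Z_k=\sum_i(\theta_{k+1}(i)-\theta_k(i))|m_i|\phi_{P_i}.$$
Since $Z_k\le W$, we have $\log_+(Z_k/2^k)\le1+\sum_{j>k}\chi_{\Omega_j}$. Also $\sum_{k<j}Z_k=\sum_i\theta_j(i)|m_i|\phi_{P_i}$. So for $S\in\mathcal S_j$, (3.1) and (3.2) give
$$\int_S\sum_{k<j}Z_k\le|\nu(S)|+|S|\sum_{P_i\supsetneq S}\frac{|m_i|}{|P_i|}\le|S|\,w(S)\le2^j|S| .$$
Therefore
$$\sum_k\int Z_k\log_+\frac{Z_k}{2^k}\le\sum_i|m_i|+\sum_j2^j|\Omega_j|\lesssim E.\tag{3.3}$$

Fix $\gamma=(k,S)$, put $R=7S$, and let $g\ge0$ satisfy $(e^g)_R\le e$. Let $M_R$ be the Hardy–Littlewood maximal operator over subcubes of $R$. By Jensen's inequality, $e^{M_Rg}\le(M_Re^{g/2})^2$, so $\int_Re^{M_Rg}\lesssim|S|$. If $P_i\subseteq S$, then $g_{Q_i}\le M_Rg$ on $P_i$. Young's inequality $uv\le u\log_+(u/t)+te^v$ now gives
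$$\int g\sum_it_{\gamma,i}|m_i|\phi_{Q_i}\le\int_SZ_k\,M_Rg\le\int_SZ_k\log_+\frac{Z_k}{2^k}+C2^k|S| .$$
Take the supremum over $g$ and sum over $\gamma$. Then (c) follows from (3.2) and (3.3).

**Step 5: finite groups.** Fix a nonzero group, and let $\sigma$ be its total positive mass. Represent its positive masses by consecutive intervals $I_i$ of length $t_{\gamma,i}|m_i|$ that fill $[0,\sigma)$. Do the same for its negative masses.

Given $0=y_0<y_1<\cdots\uparrow\sigma$, let the $j$th subgroup take the fraction $|I_i\cap[y_{j-1},y_j)|/|I_i|$ of the $i$th mass. Each subgroup is finite and has total mass zero.

As $y\uparrow\sigma$, the part of $\sum_it_{\gamma,i}|m_i|\phi_{Q_i}$ corresponding to $[y,\sigma)$ decreases to zero almost everywhere. By dominated convergence in $L\log L(R_\gamma)$, its norm tends to zero. If $y_j\uparrow\sigma$ fast enough, the subdivision therefore at most doubles the sum in (c). ∎

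## 4. Proof of Theorem A

Let $A$ be a cluster on $R$, and put
$$D=\sum_i\lambda_i\omega_{Q_i}\phi_{Q_i}.$$
Its function $F$ satisfies $|F|\le D$, and $\int F=\int Ab=0$ if $R$ is small. By (2.2), and by (2.3) if $R$ is large, $\|F\|_X\lesssim1$. Proposition 2 gives $\|A\|_{X_b}\lesssim1$. By completeness, $\sum\mu_jA_j$ converges in $X_b$ with norm $\lesssim\sum|\mu_j|$.

Conversely, let $\|f\|_{X_b}=1$. Write $f=\sum\lambda_ia_i$ with $\Lambda\lesssim1$, so that $\|F\|_X\lesssim1$. When $\omega_Q>0$, put
$$e_Q=\omega_Q^{-1}\,\overline{(b-b_Q)}\,\phi_Q .$$
This is a mean-zero atom on $Q$ with charge $\omega_Q$.

For an atom $a$ on $Q$, the orthogonal projection of $a$ onto $e_Q$ is $(m(a)/\omega_Q)e_Q$. The remainder is an atom of charge zero, and hence a bounded multiple of a cluster. If $\omega_Q=0$, then $a$ itself has charge zero. It therefore remains to decompose a series
$$\sum_iz_ie_{Q_i},\qquad\text{where}\quad\sum_i|z_i|+\Big\|\sum_iz_i\omega_{Q_i}\phi_{Q_i}\Big\|_X\lesssim1 .$$
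These bounds also hold for $\operatorname{Re}z_i$ and $\operatorname{Im}z_i$, so we may assume the $z_i$ are real and nonzero. Put $m_i=z_i\omega_{Q_i}$.

In the local setting we first add auxiliary masses. Write $\sum m_i\phi_{Q_i}=\sum c_j\alpha_j$ with real atoms $\alpha_j$ on cubes $V_j$ and real $c_j$, where $\sum|c_j|\lesssim1$. On each large $V_j$ place the mass $-c_j\int\alpha_j$. By (2.2), the enlarged system has $E\lesssim1$. In the global setting $E\lesssim1$ already.

Apply Lemma 4 and put $B_\gamma=\sum_it_{\gamma,i}z_ie_{Q_i}$, omitting the auxiliary indices. By (a), $\sum_\gamma B_\gamma=\sum z_ie_{Q_i}$. A small $R_\gamma$ contains no auxiliary cube, so in that case (b) gives $\int B_\gamma b=\sum_it_{\gamma,i}m_i=0$. Thus $B_\gamma$ is $\mu_\gamma$ times a cluster on $R_\gamma$, where
$$\mu_\gamma=\sum_it_{\gamma,i}|z_i|+\Big\|\sum_it_{\gamma,i}|m_i|\phi_{Q_i}\Big\|_{R_\gamma}.$$
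By (a) and (c), $\sum\mu_\gamma\lesssim1$. ∎

## 5. Proof of Theorem B

For small $Q$, $\omega_Q(g)$ is the supremum of $|\int ag|$ over atoms $a$ on $Q$. Since $\tau\in\mathrm{lmo}$, every atom satisfies $|\int Ta|\lesssim1/L(Q)$. By Lemma 1, (2.3) and (2.4), $T$ is bounded on $h^1$.

Put $\kappa(a)=\int(b-b_Q)Ta=\int a\Gamma_Q$. For a finite sum $f=\sum\lambda_ia_i$, let
$$H=\sum_i\lambda_i\kappa(a_i)\phi_{Q_i}.$$
By (2.4), (2.5) and Proposition 2,
$$\|[b,T]f-H\|_{h^1}\lesssim\Lambda+\|F\|_{h^1}.\tag{5.1}$$

**Sufficiency.** By Theorem A and (5.1), it suffices to prove $\|H\|_{h^1}\lesssim1$ when $f$ is a cluster on a cube $R$. Let $D$ be as in Section 4.

Call the cubes appearing in (1.2) *$s$-exceptional*. No small cube is $1$-exceptional relative to itself. Hence every atom on a small cube $Q$ satisfies
$$|\kappa(a)|\le C_0\,\omega_Q+C/L(Q).$$
By Lemma 1, this also holds for large $Q$.

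Splitting each $\kappa(a_i)$ accordingly, write $H=H'+H''$, with both terms supported in $R$, $|H'|\le C_0D$ and $\|H''\|_{h^1}\lesssim1$. By (2.3), $L(R)|\int H''|\lesssim1$. Applying (2.2) to $H'$ gives
$$\|H\|_{h^1}\lesssim1+L(R)\Big|\int H\Big| .$$
If $R$ is large, the right side is bounded and we are done.

Let $R$ be small. Let $s_i$ be the least $s\ge1$ for which $Q_i$ is not $s$-exceptional in $R$; it exists by (1.2). The function $g=\max_is_i\chi_{Q_i}$ satisfies $|\{g>s\}|\le e^{-s}|R|$ for $s\ge1$. Thus $\int Dg\lesssim\|D\|_R\le1$ by (2.1). Since $\int fb=0$,
$$L(R)\Big|\int H\Big|=L(R)\Big|\sum_i\lambda_i\int a_i(\Gamma_{Q_i}-\beta_Rb)\Big|\le C_0\sum_i\lambda_i(1+s_i\omega_{Q_i})\le C_0\Big(1+\int Dg\Big)\lesssim1 .$$

**Necessity.** Fix a small cube $R$. Let $V$ be the space of finitely supported families $\mathbf u=(u^Q)_{Q\subset R}$ of mean-zero functions $u^Q\in L^2(Q)$. Put
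$$\|\mathbf u\|=\sum_Q|Q|^{1/2}\|u^Q\|_2,\qquad F(\mathbf u)=\sum_Q\phi_Q\int u^Qb .$$
The assumed boundedness, Proposition 2, (5.1) and (2.3) give
$$L(R)\Big|\sum_Q\int u^Q\,\Gamma_Q\Big|\lesssim\|\mathbf u\|+\|F(\mathbf u)\|_{h^1}.$$
By Hahn–Banach, the functional on the left extends from the graph of $F$ to $V\oplus h^1$. Its second component is some $h\in\mathrm{bmo}$ with $\|h\|_{\mathrm{bmo}}\lesssim1$. Testing on single atoms, we obtain
$$\omega_Q\big(L(R)\Gamma_Q-h_Qb\big)\le C\qquad(Q\subset R),$$
with $C$ independent of $R$.

Put $\beta_R=h_R/L(R)$. By (2.3), $|\beta_R|\lesssim1$, and
$$L(R)\,\omega_Q(\Gamma_Q-\beta_Rb)\le C+|h_Q-h_R|\,\omega_Q .$$
If $C_0\ge C$, every $s$-exceptional cube therefore lies in $\{M_R(h-h_R)>C_0s\}$. Jensen's inequality, the weak type of $M_R$ and John–Nirenberg bound the measure of this set by $C'e^{-cC_0s}|R|$. For large $C_0$ this is at most $e^{-s}|R|$ for all $s\ge1$. ∎

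## 6. Proof of Theorem C and the Corollary

### The norm on an atom

Let $a$ be an atom on $Q$ whose charge $m=m(a)$ satisfies $|m|\lesssim1/L(Q)$. Put $u=[b,T]a$. By Lemma 1,
$$u=v-mK(\cdot,x_Q)\chi_{Q^c},\qquad\text{with $v$ concentrated on }Q.\tag{6.1}$$
The size bound on $K$ gives $\sum_k[u]_k\lesssim1+|m|L(Q)\lesssim1$. If $Q$ is large, (2.2) and (2.3) then give $\|u\|_{h^1}\lesssim1$.

Let $Q$ be small, and let $N\approx L(Q)$ be the number of $k\ge0$ with $2^k\ell(Q)<1$. Put $\sigma_k=\int_{2^kQ}u$. We claim that
$$1+\|u\|_{h^1}\approx1+\sum_{k<N}|\sigma_k|.\tag{6.2}$$

Put $\sigma_{-1}=0$. By (2.2) and (2.3), $u$ differs by $O(1)$ in $h^1$ from
$$\sum_{k<N}(\sigma_k-\sigma_{k-1})\phi_{2^kQ}=\sum_{k<N}\sigma_k(\phi_{2^kQ}-\phi_{2^{k+1}Q})+\sigma_{N-1}\phi_{2^NQ}.$$
This proves the upper bound.

For the lower bound, suppose $\operatorname{diam}(2^{k+1}Q)<1$. Take a standard cutoff equal to $1$ on $2^kQ$ and supported in $2^{k+1}Q$. After multiplication by $c|2^kQ|^{-1}$, it is a test function for $\mathcal M$ at every point of $U_k$. Hence
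$$|\sigma_k|\lesssim\int_{U_k}\mathcal Mu+[u]_{k+1}.$$
Only $O(1)$ values $k<N$ remain, and for them $|\sigma_k|\le\|u\|_1\lesssim1$. This proves (6.2).

For any cube $P$, split the integral $\tau_P=\int T\phi_P$ at $2P$. The $L^2$ bound and the kernel estimates give
$$\int_{P^c}K(x,x_P)\,dx=\tau_P+O(1).$$
Also $\int u=\int a\Theta$. Write $\tau_k=\tau_{2^kQ}$ and integrate (6.1) over $(2^kQ)^c$. This gives
$$\sigma_k=\int a(\Theta+\tau_kb)+O\big((k+1)2^{-k\delta}+|m|\big).$$
The errors have bounded sum over $k<N$. So $[b,T]:h^1_{\mathrm{atom},b}\to h^1$ is bounded if and only if
$$\sum_{k<N}\Big|\int a(\Theta+\tau_kb)\Big|\lesssim1\tag{6.3}$$
for all atoms on small cubes with $|m(a)|\le1/L(Q)$.

### Equivalence of (6.3) and (1.3)

For every $\beta$, the $k$th term of (6.3) is at most $\omega_Q(\Theta+\beta b)+|\beta-\tau_k|/L(Q)$. Thus (1.3) implies (6.3).

Conversely, assume (6.3). By homogeneity, every mean-zero $f\in L^2(Q)$ satisfies
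$$\sum_{k<N}\Big|\int f(\Theta+\tau_kb)\Big|\lesssim|Q|^{1/2}\|f\|_2+N\Big|\int fb\Big| .$$
The same bound then holds for $N|\int f(\Theta+\tilde\tau b)|$, where $\tilde\tau=N^{-1}\sum_{k<N}\tau_k$. Hahn–Banach, used as in Section 5, gives $\zeta\in\mathbb C$ with
$$|\zeta|+N\,\omega_Q\big(\Theta+(\tilde\tau-\zeta)b\big)\lesssim1 .$$
The two bounds for $f=e_Q$ and the triangle inequality give
$$\omega_Q\sum_{k<N}|\tau_k-\tilde\tau|\lesssim1+N\omega_Q ,$$
which is also trivially true if $\omega_Q=0$.

In the $k$th term of (1.3), choose $\beta=\tilde\tau-\zeta$ if $N\omega_Q\ge1$, and $\beta=\tau_k-\zeta$ otherwise. In both cases the last two displays bound the sum.

If $b\in\mathrm{lmo}$, every atom has $|m(a)|\lesssim1/L(Q)$, so $h^1_{\mathrm{atom},b}=h^1$. Also $\omega_Q\lesssim1/L(Q)$, so the infimum in (1.3) is comparable to its value at $\beta=\tau_k$. This proves Theorem C. ∎

### Proof of the Corollary

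Suppose $\omega_Q\lesssim L(Q)^{-2}$. Lemma 1 shows that $\tau\in\mathrm{bmo}$. Hence $|\tau_k-\tau_Q|\lesssim k$ and $\omega_Q\sum_{k<N}|\tau_k-\tau_Q|\lesssim1$. By Theorem C, it suffices to show $\omega_Q(\Theta+\tau_Qb)\lesssim1/L(Q)$. We have
$$\Theta+\tau_Qb=\Gamma_Q-(b-b_Q)(\tau-\tau_Q)+b_Q\tau_Q .$$
The BMO norm of $b$ on $2^kQ$ is $\lesssim1/L(2^kQ)\le(k+1)/L(Q)$. So John–Nirenberg gives
$$\|b-b_Q\|_{L^6(2^kQ)}\lesssim(k+1)^2|2^kQ|^{1/6}/L(Q).$$
Inserting this in the proof of Lemma 1 gives $\omega_Q(\Gamma_Q)\lesssim1/L(Q)$. Hölder's inequality gives the same bound for the product term.

Conversely, suppose all the commutators are bounded on $h^1$. The inhomogeneous operators with $\delta=1$ form a Banach space under the sum of the $L^2$ norm and the kernel constant. By (2.5), the map $T\mapsto[b,T]\in\mathcal B(h^1)$ has closed graph, so it is bounded.

For $z\in\mathbb R^n$, let $T_z$ be the integral operator with kernel
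$$K_z(x,y)=\rho^{-n}(1+\rho)^{-1},\qquad\rho=|x-z|+|y-z| .$$
It satisfies the kernel bounds because $\rho\ge|x-y|$. It is bounded on $L^2$ by Schur's test with $|y-z|^{-n/2}$. All constants are independent of $z$.

Let $Q$ be small with $\omega_Q>0$. Take $z=x_Q$ and $u=[b,T_z]e_Q$, so that $\|u\|_{h^1}\lesssim1$. Put $J_k=\int_{2^kQ\setminus Q}K_z(x,z)\,dx$. Then $J_k-J_{k-1}\approx1$ for $1\le k<N$.

Formula (6.1) holds for any atom, so $\|u\|_1\lesssim1$ forces $N\omega_Q\lesssim1$. Now (6.2) applies, and together with (6.1) it gives
$$\sum_{k<N}\Big|\int v-\omega_QJ_k\Big|\lesssim1 .$$
Pairing $k$ with $N-1-k$ shows that the left side is $\gtrsim\omega_Q(N-1)^2$. Hence $L(Q)^2\omega_Q\lesssim1$. ∎

## 7. Proof of Theorem D

Let $k$ run over the integers $k\ge k_0$, with $k_0=k_0(n)$ large. Put $d_k=2^{-k^2}$ and $r_k=2^{-k}d_k$, and fix a unit vector $\mathbf e$. Let $Q_k^\pm$ be the cubes of side $r_k$ centred at $(2^{-k}\pm d_k)\mathbf e$. Define
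$$b=\sum_k\frac1k\,\chi_{Q_k^+\cup Q_k^-},\qquad a_k^\pm=\phi_{Q_k^\pm}-\phi_{2Q_k^\pm},\qquad I_k^\pm(u)=\int_{Q_k^\pm}u .$$
The $a_k^\pm$ are bounded multiples of atoms and have disjoint supports. With $c=1-2^{-n}$, they satisfy $I_k^\pm(a_k^\pm)=c$ and $\int a_k^\pm b=c/k$.

Since $\|\phi_{2Q_k^+}-\phi_{2Q_k^-}\|_{H^1}\lesssim\log(d_k/r_k)\lesssim k$, Proposition 2 gives $\|a_k^+-a_k^-\|_{X_b}\lesssim1$. Therefore
$$f=\sum_{j\ge k_0}j^{-2}(a_{2^j}^+-a_{2^j}^-)\in X_b,\qquad\sup_kk\,|I_k^+(f)|=\infty .$$
To prove part 1, it suffices to show that $|I_k^+(a)|\lesssim1/k$ uniformly for $a$ in a bounded solid set $\mathcal A$.

Take an atomic decomposition of $a$ with $\Lambda\lesssim1$. Then $ba=G+\sum\lambda_ib_{Q_i}a_i$. Since $b$ is bounded, Proposition 2 gives $\|ba\|_X\lesssim1$. Pair $ba$ with $g_{z,r,\rho}$ for $z=2^{-k}\mathbf e$, $r=2d_k$ and $\rho=2^{-k-2}$. This function is a constant $\approx k^2$ on $Q_k^+\cup Q_k^-$ and vanishes on all other $Q_j^\pm$. Hence
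$$|I_k^+(a)+I_k^-(a)|\lesssim1/k.\tag{7.1}$$

Let $\sigma=\min_\pm I_k^\pm(|a|)$. Choose $c_\pm\in[0,1]$ such that
$$a'=|a|\,(c_+\chi_{Q_k^+}-c_-\chi_{Q_k^-})$$
has $I_k^\pm(a')=\pm\sigma$. Then $\int a'=\int a'b=0$, so $a'\in\mathcal A$ by solidity. Pair $a'$ with $g_{z,r,\rho}$ for $z=x_{Q_k^+}$, $r=\sqrt n\,r_k$ and $\rho=d_k$. This gives $k\sigma\lesssim1$. So one of $|I_k^\pm(a)|$ is $\lesssim1/k$, and by (7.1) both are.

Pérez's atoms, and the atoms of $h^1_{\mathrm{atom},b}$, form solid sets. These are bounded in $H^1_b$ and $h^1_b$ respectively, by Propositions 2 and 3. This proves part 1 and shows that $h^1_{\mathrm{atom},b}\ne h^1_b$.

Finally, let $a$ be an atom of $h^1_{\mathrm{Perez},b}$ on a cube $Q$ that meets $Q_k^+$. If $\operatorname{diam}Q<d_k$, then $Q$ is small and meets no other $Q_j^\pm$, so $I_k^+(a)=k\int ab=0$. Otherwise,
$$|I_k^+(a)|\le(|Q_k^+|/|Q|)^{1/2}\lesssim2^{-kn/2}.$$
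Thus $I_k^+(u)=O(2^{-kn/2})$ for every $u\in h^1_{\mathrm{Perez},b}$.

On the other hand, $\|a_k^+\|_{h^1_{\mathrm{atom},b}}\lesssim1+L(Q_k^+)/k\lesssim k$. So $\sum_kk^{-3}a_k^+$ belongs to $h^1_{\mathrm{atom},b}$ but not to $h^1_{\mathrm{Perez},b}$. ∎

## 8. A complement on localized convolution operators

Let $T$ now be a principal value Calderón–Zygmund convolution operator with kernel $K$, as in [DL, §3.1]. Let $T_\eta$ have kernel $K\eta$, and let $T^\psi f=T(f-\psi*f)$. Under smoothness and decay assumptions on $\eta$ and $\psi$, [DL, Theorem 3.2] shows that $T_\eta$ is bounded on $h^1$ if and only if $T^\psi$ is. An elementary argument shows that both are always bounded, and that the smoothness assumptions can be dropped.

**Proposition 5.**

1. If $\int|\eta-\chi_{B(0,1)}|\,|x|^{-n}dx<\infty$, then $T_\eta$ is bounded on $h^1$.
2. Let $\psi$ be a finite complex measure and $Q_0$ the unit cube. Then $T^\psi$ is bounded on $h^1$ for every such $T$ if and only if $\phi_{Q_0}-\psi*\phi_{Q_0}\in H^1$. This holds whenever $\psi(\mathbb R^n)=1$ and $\int\log(e+|y|)\,d|\psi|(y)<\infty$.

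*Proof.* (1) Let $\eta_0\in C_c^\infty$ equal $1$ near $0$. Then $T_{\eta_0}$ is inhomogeneous [DL, §3], and $T_{\eta_0}^*1$ is constant. By the first paragraph of Section 5, it is bounded on $h^1$. The difference $T_\eta-T_{\eta_0}$ is convolution with an $L^1$ function.

(2) Cut the large atoms of $f\in h^1$ along unit cubes and subtract the means. This gives
$$f=f_0+\sum_jc_j\phi_{Q_0}(\cdot-x_j),\qquad\|f_0\|_{H^1}+\sum_j|c_j|\lesssim\|f\|_{h^1}.$$
So the stated condition implies that $f\mapsto f-\psi*f$ maps $h^1$ to $H^1$, on which $T$ is bounded. The converse follows from the Riesz transform characterization of $H^1$. The last assertion follows from Minkowski's inequality and $\|\phi_{Q_0}-\phi_{Q_0}(\cdot-y)\|_{H^1}\lesssim\log(e+|y|)$. ∎

## References

[BDK] T. A. Bui, X. T. Duong, L. D. Ky, *Endpoint estimates for commutators of singular integral operators associated with admissible functions*, arXiv:2609.23662.

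[BIJZ] A. Bonami, T. Iwaniec, P. Jones, M. Zinsmeister, *On the product of functions in BMO and $H^1$*, Ann. Inst. Fourier 57 (2007).

[D] B. Davis, *Hardy spaces and rearrangements*, Trans. Amer. Math. Soc. 261 (1980).

[DL] G. Dafni, C. H. Lau, *$h^1$ boundedness of localized operators and commutators with bmo and lmo*, arXiv:2302.00542.

[DLPV] G. Dafni, C. H. Lau, T. Picon, C. Vasconcelos, *Necessary cancellation conditions for the boundedness of operators on local Hardy spaces*, arXiv:2210.05786.

[G] D. Goldberg, *A local version of real Hardy spaces*, Duke Math. J. 46 (1979).

[GJ] J. B. Garnett, P. W. Jones, *BMO from dyadic BMO*, Pacific J. Math. 99 (1982).

[HK] H. D. Hung, L. D. Ky, *An Hardy estimate for commutators of pseudo-differential operators*, arXiv:1406.7393.

[K1] L. D. Ky, *Bilinear decompositions and commutators of singular integral operators*, Trans. Amer. Math. Soc. 365 (2013); arXiv:1105.0486.

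[K2] L. D. Ky, *Endpoint estimates for commutators of singular integrals related to Schrödinger operators*, Rev. Mat. Iberoam. 31 (2015); arXiv:1203.6335.

[N] C. J. Neugebauer, *Inserting $A_p$-weights*, Proc. Amer. Math. Soc. 87 (1983).

[P] C. Pérez, *Endpoint estimates for commutators of singular integral operators*, J. Funct. Anal. 128 (1995).

[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[T] S. Treil, *$H^1$ and dyadic $H^1$*, arXiv:0809.3288.
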